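\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktoc=page]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclarePairedDelimiterX{\innerp}[2]{\langle}{\rangle}{#1, #2}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{An elementary proof of the characterization\\ of Gaussian small ball probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

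\begin{abstract}
  The Gaussian measure of a small symmetric convex set is determined, up to universal constants in the scale and in the exponent, by the covering numbers and local Gaussian widths of its polar.
  Both bounds in this recent theorem of Mourtada were derived from the Artstein-Milman-Szarek duality of metric entropy.
  We give a short proof, with explicit constants, that quotes only the Pr\'ekopa-Leindler inequality.
  It compares the Laplace transform of the supremum of a Gaussian process with the Wills functional of the index set.
  When this set is dilated by a constant factor, the logarithms of the two quantities move by comparable amounts, and the resulting inequalities telescope.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:introduction}

The small ball problem asks how likely a Gaussian process is to stay uniformly close to zero.
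Accounts of its history and of its links with geometry can be found in~\cite[Chapter~7]{ledoux1996} and~\cite{lishao2001}.
A general answer, up to universal constants, was recently found by Mourtada~\cite{mourtada2026}.
The aim of this note is to prove his theorem by elementary means.

We recall the theorem and its original proof in Section~\ref{sec:small-ball}.
Section~\ref{sec:wills} presents the comparison inequality from which we deduce it, and Section~\ref{sec:related} indicates where our ingredients come from.

\subsection{Gaussian small ball probabilities}
\label{sec:small-ball}

Let $K \subset \R^n$ be a symmetric convex body, that is, a nonempty compact convex set with $K = -K$; its interior may be empty.
Write $h_K (x) = \sup_{t \in K} \innerp{t}{x}$ for its support function and $K^\circ = \{h_K \leq 1\}$ for its polar.
If $X$ is distributed according to the standard Gaussian measure $\gamma_n$, the \emph{Gaussian width} and the \emph{small ball probabilities} of $K$ are
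\begin{equation*}
  w (K) = \E h_K (X)
  \qquad \text{and} \qquad
  \gamma_n (u K^\circ) = \P (h_K (X) \leq u) \, , \quad u > 0 \, .
\end{equation*}
Let $B_2$ be the closed Euclidean unit ball, and $N (K, r)$ the least number of translates of $r B_2$ needed to cover $K$.
The centers can always be taken in $K$, by projecting them onto $K$.

Kuelbs and Li~\cite{kuelbs1993} discovered that small ball probabilities are tied to the number of translates of $r K^\circ$ needed to cover $B_2$.
Their estimates, later extended by Li and Linde~\cite{li1999}, identify the order of $\log \gamma_n (u K^\circ)$ under regularity assumptions.
Mourtada removed these assumptions by also taking into account the widths of the sets $K \cap r B_2$.

\paragraph{Main result.}

For $0 < u < w (K)$, and with $\inf \varnothing = + \infty$, put
\begin{equation*}
  r_* (K, u) = \inf \big\{ r > 0 : w (K \cap r B_2) \geq u \big\}
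  \, , \qquad
  \wt r (K, u) = \inf \big\{ r > 0 : r \sqrt{\log N (K, r)} \geq u \big\}
  \, .
\end{equation*}
The following is Theorem~1.5 of~\cite{mourtada2026}, where the constants are not specified.

\begin{theorem}[\cite{mourtada2026}]
  \label{thm:main}
  Let $c = 800$.
  In any dimension $n \geq 1$, if $K \subset \R^n$ is a symmetric convex body and $0 < u < w (K)/c$, then
  \begin{equation}
    \label{eq:main}
    \frac{c^{-1} u^2}{\min \{ r_* (K, c u)^2, \wt r (K, c u)^2 \}}
    \leq - \log \gamma_n (u K^\circ)
    \leq \frac{c u^2}{\min \{ r_* (K, u/c)^2, \wt r (K, u/c)^2 \}}
    \, .
  \end{equation}
\end{theorem}

The proof in~\cite{mourtada2026} refines that of Kuelbs and Li, and so it produces coverings of $B_2$ by multiples of $K^\circ$.
The statement, however, concerns coverings of $K$ by multiples of $B_2$.
In each of the two inequalities, the passage between these is supplied by the duality theorem of Artstein, Milman and Szarek~\cite{artstein2004}, a deep result which settled the Hilbertian case of a conjecture of Pietsch.
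Our argument never covers $B_2$, and it neither uses nor reproves the duality theorem.

\subsection{The Laplace transform and the Wills functional}
\label{sec:wills}

We replace each side of~\eqref{eq:main} by a Gaussian integral.
Small ball probabilities are encoded by the Laplace transform
\begin{equation}
  \label{eq:def-z}
  Z (K) = \E e^{- h_K (X)} \, .
\end{equation}
As shown in~\cite{mourtada2025}, covering numbers and local widths are encoded by the \emph{Wills functional}~\cite{wills1973,hadwiger1975,vitale1996}.
With $\varphi$ the density of $\gamma_n$, it is given for a nonempty compact set $T \subset \R^n$ by
\begin{equation}
  \label{eq:def-w}
  W (T)
  = \int_{\R^n} \sup_{t \in T} \varphi (x - t) \, \di x
  = \E \sup_{t \in T} e^{\innerp{t}{X} - \norm{t}^2/2}
  \, .
\end{equation}
Each of these two translations takes a few lines, and Theorem~\ref{thm:main} then reduces to the next statement.

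\begin{theorem}
  \label{thm:comparison}
  Every symmetric convex body $K \subset \R^n$ satisfies
  \begin{equation}
    \label{eq:comparison}
    \frac{1}{36} \log W (K)
    \leq - \log Z (K)
    \leq 10 \log W (K)
    \, .
  \end{equation}
\end{theorem}

The idea is to compare the increments of $- \log Z$ and $\log W$ under dilation, instead of their values.
Dilating $K$ by $\sqrt 2$ amounts to replacing $X$ by $X + Y$, where $Y$ is an independent copy of $X$.
We condition on $X$ and shift $Y$ by the point of $K$ closest to $X$.
For both $Z$ and $W$, this leaves the original functional multiplied by an exponential moment of
\begin{equation}
  \label{eq:def-q}
  q_K (x) = \sup_{t \in K} \Big\{ \innerp{t}{x} - \frac{\norm{t}^2}{2} \Big\}
  \, ,
\end{equation}
up to a bounded rescaling of $K$.
The increments are therefore comparable, and it only remains to add them up along the bodies $2^{j/2} K$.

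\subsection{Related work}
\label{sec:related}

\paragraph{The Wills functional and small ball probabilities.}

Theorem~\ref{thm:comparison} is a Laplace transform version of~\cite[Corollary~1.6]{mourtada2026}, which is obtained there as a consequence of Theorem~\ref{thm:main}.
Our contribution is a direct proof, which allows the implication to be reversed.
The first inequality in~\eqref{eq:comparison} is known with constant $1$ in place of $1/36$: Alonso-Guti\'errez, Hern\'andez Cifre and Yepes Nicol\'as~\cite{alonso2021} derived it from the functional Blaschke-Santal\'o inequality (see~\cite[Lemma~3.9]{mourtada2026}).
The second one is thus a dimension-free reverse Santal\'o inequality for $W$ and $Z$.
We do not rely on any of these results.

\paragraph{Origin of the ingredients.}

Lemma~\ref{lem:z} rests on an analogue for Laplace transforms of the shifted ball estimates of Kuelbs, Li and Linde~\cite{kuelbs1994}.
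Lemma~\ref{lem:moments} follows the method of Maurey~\cite{maurey1991} and of Bobkov and Ledoux~\cite{bobkov2000} for bounding exponential moments.
Lemma~\ref{lem:metric} is a form of the metric estimates on $W$ due to Mourtada~\cite[Theorem~4.2]{mourtada2025}.
We include a proof, in which the use of Hellinger affinities is in the spirit of Haussler and Opper~\cite{haussler1997}.

\paragraph{Summation over scales.}

Iteration over scales is a familiar device in entropy duality~\cite{tomczak1987,artstein2004} and in small ball estimates~\cite{li1999}.
Pathak and Zhivotovskiy~\cite{pathak2026} use the function~\eqref{eq:def-q} and projections onto dilates of $K$ to decompose the Gaussian width.
Dospolova, Germanskov and Zaporozhets~\cite{dospolova2026} bound $\log W$ from above by an integral of local widths over scales.

\subsection{Organization of the paper}

Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:proof-comparison}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:proof-main}.

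\subsection{Notation}

The letter $K$ always stands for a symmetric convex body in $\R^n$, and $X, Y$ for independent random vectors with law $\gamma_n$.
The Euclidean norm is written $\norm{\cdot}$.
We make repeated use of the identity $\varphi (x - t) = \varphi (x) e^{\innerp{t}{x} - \norm{t}^2/2}$.

\section{Comparison of the Laplace transform and the Wills functional}
\label{sec:proof-comparison}

\subsection{Preliminaries}

The one result that we quote is the Pr\'ekopa-Leindler inequality (see~\cite[Theorem~7.1]{gardner2002}).
We state it for the Gaussian measure; this is the usual inequality applied to $e^f \varphi$, $e^g \varphi$ and $e^k \varphi$.

\begin{theorem}[Pr\'ekopa-Leindler]
  \label{thm:pl}
  Let $\theta \in (0, 1)$, and let $f, g, k : \R^n \to \R$ be measurable functions such that, for all $y, y' \in \R^n$,
  \begin{equation*}
    (1 - \theta) f (y) + \theta g (y')
    \leq k \big( (1-\theta) y + \theta y' \big) + \frac{\theta (1-\theta)}{2} \norm{y - y'}^2
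    \, .
  \end{equation*}
  Then $(\E e^{f (Y)})^{1-\theta} (\E e^{g (Y)})^{\theta} \leq \E e^{k (Y)}$.
\end{theorem}

Let $p_K (x)$ be the point of $K$ closest to $x$.
The supremum in~\eqref{eq:def-q} is attained at $t = p_K (x)$, and convexity of $K$ gives
\begin{equation}
  \label{eq:projection}
  \innerp{t - p_K (x)}{x - p_K (x)} \leq 0
  \qquad \text{for all } t \in K \, .
\end{equation}
As $K$ is symmetric, $h_K$ is a seminorm, $p_K$ is odd and $q_K$ is even; moreover $0 \leq q_K \leq h_K$.
The two exponential moments that we need are
\begin{equation*}
  \alpha (K) = - \log \E e^{- q_K (X)}
  \qquad \text{and} \qquad
  \beta (K) = \log \E e^{q_K (X)/2}
  \, .
\end{equation*}

\begin{lemma}
  \label{lem:moments}
  One has $\alpha (K) \leq 2 \beta (K)$ and $\beta (K) \leq 2 \alpha (K)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
  Jensen's inequality gives $\alpha (K) \leq \E q_K (X) \leq 2 \beta (K)$.
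  Next, if $t \in K$ then $t/4 \in K$, so that $4 q_K (y') \geq \innerp{t}{y'} - \norm{t}^2/8$.
  Taking $t = p_K (y)$, we find
  \begin{equation*}
    q_K (y) - 4 q_K (y')
    \leq \innerp{t}{y - y'} - \frac{3}{8} \norm{t}^2
    \leq \frac{2}{3} \norm{y - y'}^2
    \, .
  \end{equation*}
  After division by $6$, this is the hypothesis of Theorem~\ref{thm:pl} for $\theta = 2/3$, $f = q_K/2$, $g = - q_K$ and $k = 0$.
  The conclusion reads $\beta (K) \leq 2 \alpha (K)$.
\end{proof}

\subsection{Increments of the Laplace transform}

\begin{lemma}
  \label{lem:z}
  One has $Z (2 \sqrt{2} K) \leq e^{- \alpha (K)} Z (K) \leq Z (\sqrt{2} K)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:z}]
  Write $h = h_K$, fix $x \in \R^n$ and let $p = p_K (x)$.
  We show that
  \begin{equation}
    \label{eq:shift}
    \E e^{- 2 h (x + Y)}
    \leq e^{- q_K (x)} Z (K)
    \leq \E e^{- h (x + Y)}
    \, .
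  \end{equation}
  Since $X + Y$ has the law of $\sqrt 2 X$, the lemma follows by integrating in $x$ against $\gamma_n$.

  By~\eqref{eq:projection}, we have $h (x - p) = \innerp{p}{x - p} = q_K (x) - \norm{p}^2/2$.
  The triangle inequality and a shift of the Gaussian density then give
  \begin{equation*}
    \E e^{- h (x + Y)}
    \geq e^{- h (x - p)} \E e^{- h (p + Y)}
    = e^{- q_K (x)} \E \big[ e^{- h (Y)} e^{\innerp{p}{Y}} \big]
    \, .
  \end{equation*}
  As $h$ is even, $e^{\innerp{p}{Y}}$ may be replaced by $\cosh \innerp{p}{Y} \geq 1$.
  This is the second inequality in~\eqref{eq:shift}.

  For the first one, let $y, y' \in \R^n$ and write $y = m + d$, $y' = m - d$.
  By the triangle inequality, $h (y + x) + h (y' - x)$ is at least $2 h (m)$ and at least $2 h (x + d)$.
  Averaging these two bounds,
  \begin{equation*}
    h (y + x) + h (y' - x)
    \geq h (m) + \innerp{p}{x + d}
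    \geq h (m) + q_K (x) - \frac{\norm{d}^2}{2}
    \, .
  \end{equation*}
  Hence Theorem~\ref{thm:pl} applies with $\theta = 1/2$, $f = - 2 h (\cdot + x)$, $g = - 2 h (\cdot - x)$ and $k = - h - q_K (x)$.
  It yields the claim, because $\E e^{f (Y)} = \E e^{g (Y)}$ by symmetry.
\end{proof}

\subsection{Increments of the Wills functional}

\begin{lemma}
  \label{lem:w}
  One has $W (\sqrt{2} K) \leq e^{\beta (4 K)} W (K) \leq W (4 \sqrt{2} K)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
  Let $T$ be either $K$ or $4 K$.
  Using again that $X + Y$ has the law of $\sqrt{2} X$,
  \begin{equation*}
    W (\sqrt{2} T)
    = \E \sup_{t \in T} e^{\innerp{t}{X + Y} - \norm{t}^2}
    = \int_{\R^n} \int_{\R^n} \sup_{t \in T} \varphi (x - t) \varphi (y - t) \, \di y \, \di x
    \, .
  \end{equation*}
  Fix $x$ and let $p = p_K (x)$.
  Setting $t = p + z$ and shifting $y$ by $p$, we see that the inner integral equals $\varphi (x - p) J_T (x)$, where
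  \begin{equation*}
    J_T (x)
    = \E \sup_{z \in T - p} \exp \big( \innerp{z}{x - p} + \innerp{z}{Y} - \norm{z}^2 \big)
    \, .
  \end{equation*}
  Since $\int \varphi (x - p_K (x)) \, \di x = W (K)$, it is enough to check that $J_K (x) \leq e^{\beta (4 K)} \leq J_{4 K} (x)$.
  For this, note that $K - p \subset 2 K \subset 4 K - p$, and that
  \begin{equation}
    \label{eq:rescaled-q}
    \sup_{z \in 2 K} \big\{ \innerp{z}{Y} - \norm{z}^2 \big\}
    = \frac{1}{2} q_{4 K} (Y)
    \, ,
  \end{equation}
  the supremum being attained at $z (Y) = p_{4 K} (Y)/2$.

  In $J_K (x)$, the term $\innerp{z}{x - p}$ is non-positive by~\eqref{eq:projection}, so~\eqref{eq:rescaled-q} gives $J_K (x) \leq e^{\beta (4 K)}$.
  In $J_{4 K} (x)$, we may choose $z = z (Y)$.
  As $z (\cdot)$ is odd and $q_{4 K}$ is even, this gives
  \begin{equation*}
    J_{4 K} (x)
    \geq \E \big[ e^{q_{4 K} (Y)/2} \cosh \innerp{z (Y)}{x - p} \big]
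    \geq e^{\beta (4 K)}
    \, .
    \qedhere
  \end{equation*}
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:comparison}}

For $j \in \mathbb Z$, let $K_j = 2^{j/2} K$, $a_j = - \log Z (K_j)$ and $b_j = \log W (K_j)$.
Both sequences are non-decreasing, and they tend to $0$ as $j \to - \infty$ by dominated convergence.
Lemma~\ref{lem:z} for $K_j$ and Lemma~\ref{lem:w} for $K_{j-4}$ state that
\begin{equation*}
  a_{j+1} - a_j \leq \alpha (K_j) \leq a_{j+3} - a_j
  \qquad \text{and} \qquad
  b_{j-3} - b_{j-4} \leq \beta (K_j) \leq b_{j+1} - b_{j-4}
  \, .
\end{equation*}
By Lemma~\ref{lem:moments}, it follows that
\begin{equation*}
  a_{j+1} - a_j \leq 2 (b_{j+1} - b_{j-4})
  \qquad \text{and} \qquad
  b_{j-3} - b_{j-4} \leq 2 (a_{j+3} - a_j)
  \, .
\end{equation*}
Summing the first inequality over $j \leq -1$ gives $a_0 \leq 2 (b_{-4} + \dots + b_0) \leq 10 b_0$.
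Summing the second over $j \leq 3$ gives $b_0 \leq 2 (a_4 + a_5 + a_6)$.
This is at most $36 a_0$, since $a_j \leq 2^{j/2} a_0$ for $j \geq 0$ by Jensen's inequality.
\qed

\section{Characterization of small ball probabilities}
\label{sec:proof-main}

\subsection{Preliminaries}

We now carry out the two translations announced in Section~\ref{sec:wills}.
Splitting the expectation according to whether $h_K (X) \leq v$ shows that, for all $\lambda, v > 0$,
\begin{equation}
  \label{eq:markov}
  e^{- \lambda v} \gamma_n (v K^\circ)
  \leq Z (\lambda K)
  \leq \gamma_n (v K^\circ) + e^{- \lambda v}
  \, .
\end{equation}
The corresponding estimates for the Wills functional are as follows.

\begin{lemma}
  \label{lem:metric}
  For every $r > 0$,
  \begin{align}
    \label{eq:w-width}
    \log W (K) &\geq w (K \cap r B_2) - r^2/2 \, , \\
    \label{eq:w-packing}
    W (K)^{-1} &\leq N (K, r)^{-1} + e^{- r^2/8} \, , \\
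    \label{eq:w-covering}
    \log W (K) &\leq \log N (K, r) + 72 \, w (K \cap r B_2) \, .
  \end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
  By Jensen's inequality, $\log W (K) \geq \E q_K (X)$.
  Restricting the supremum in~\eqref{eq:def-q} to $K \cap r B_2$ proves~\eqref{eq:w-width}.

  Let $N = N (K, r)$.
  As fewer than $N$ balls of radius $r$ cannot cover $K$, we can successively choose $t_1, \dots, t_N \in K$ at mutual distances larger than $r$.
  The densities $\varphi_i = \varphi (\cdot - t_i)$ satisfy $\sum_i \varphi_i \leq (\max_i \varphi_i)^{1/2} \sum_i \varphi_i^{1/2}$.
  Integrating and applying the Cauchy-Schwarz inequality,
  \begin{equation*}
    N^2
    \leq W (K) \sum_{i, j} \int_{\R^n} \sqrt{\varphi_i \varphi_j}
    = W (K) \sum_{i, j} e^{- \norm{t_i - t_j}^2/8}
    \leq W (K) \big( N + N^2 e^{- r^2/8} \big)
    \, ,
  \end{equation*}
  which is~\eqref{eq:w-packing}.

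  Finally, let $K' = 2 (K \cap r B_2)$.
  For $t \in K$ we have $K \cap (t + r B_2) \subset t + K'$, so $K$ is covered by $N$ translates of $K'$.
  The integral in~\eqref{eq:def-w} is monotone, translation invariant and subadditive under unions, whence $W (K) \leq N W (K')$.
  By Theorem~\ref{thm:comparison} and Jensen's inequality, $\log W (K') \leq - 36 \log Z (K') \leq 36 \, w (K')$, and~\eqref{eq:w-covering} follows.
\end{proof}

Let $c = 800$, and fix $u \in (0, w (K))$.
The radius $\ol r (u) = \min \{ r_* (K, u), \wt r (K, u) \}$ is the infimum of the set
\begin{equation*}
  R = \big\{ r > 0 : w (K \cap r B_2) \geq u \ \text{ or } \ \log N (K, r) \geq u^2/r^2 \big\}
  \, .
\end{equation*}
It is positive, because $w (K \cap r B_2) \leq r \sqrt n$ and $\log N (K, r) = O (\log (1/r))$ as $r \to 0$.
Moreover, $\sqrt{2} u \in R$.
Indeed, $K \cap \sqrt{2} u B_2$ either equals $K$, or contains two opposite vectors of norm $\sqrt{2} u$ and then has width at least $2 u/\sqrt{\pi} \geq u$.
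We may therefore restrict attention to radii $0 < r \leq \sqrt 2 u$.
To such a radius we associate
\begin{equation*}
  s = \frac{u^2}{r^2} \geq \frac{1}{2}
  \qquad \text{and} \qquad
  \lambda = \frac{u}{r^2}
  \, , \qquad \text{so that} \qquad
  \lambda u = (\lambda r)^2 = s
  \, .
\end{equation*}

\subsection{Upper bound}

Let $r \in R$ with $r \leq \sqrt{2} u$.
If $w (K \cap r B_2) \geq u$, then~\eqref{eq:w-width} for $\lambda K$ at radius $\lambda r$ gives $\log W (\lambda K) \geq s/2$.
Otherwise $\log N (K, r) \geq s$, and~\eqref{eq:w-packing} for $6 \lambda K$ at radius $6 \lambda r$ gives
\begin{equation*}
  W (6 \lambda K)^{-1}
  \leq e^{-s} + e^{- 9 s/2}
  \leq \big( e^{-1/4} + e^{-2} \big) e^{- s/2}
  \leq e^{- s/2}
  \, .
\end{equation*}
In both cases $\log W (6 \lambda K) \geq s/2$.
By~\eqref{eq:markov} and Theorem~\ref{thm:comparison},
\begin{equation}
  \label{eq:upper}
  \gamma_n \Big( \frac{u}{c} K^\circ \Big)
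  \leq e^{6 s/c} Z (6 \lambda K)
  \leq e^{6 s/c - s/72}
  \leq e^{- s/c}
  \, .
\end{equation}

\subsection{Lower bound}

Let $0 < r < \ol r (u)$, so that $w (K \cap r B_2) < u$ and $\log N (K, r) < s$.
Then~\eqref{eq:w-covering} for $\lambda K$ at radius $\lambda r$ gives $\log W (\lambda K) \leq 73 s$.
By~\eqref{eq:markov} and Theorem~\ref{thm:comparison}, and since $s \geq 1/2$,
\begin{equation}
  \label{eq:lower}
  \gamma_n (c u K^\circ)
  \geq Z (\lambda K) - e^{- c s}
  \geq e^{- 730 s} - e^{- c s}
  \geq e^{- c s}
  \, .
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Letting $r$ tend to $\ol r (u)$, we obtain~\eqref{eq:upper} and~\eqref{eq:lower} with $s = u^2/\ol r (u)^2$, at every level $u \in (0, w (K))$.
Now let $0 < u < w (K)/c$.
Applying~\eqref{eq:upper} at level $c u$ and~\eqref{eq:lower} at level $u/c$ yields
\begin{equation*}
  \frac{1}{c} \cdot \frac{(c u)^2}{\ol r (c u)^2}
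  \leq - \log \gamma_n (u K^\circ)
  \leq c \cdot \frac{(u/c)^2}{\ol r (u/c)^2}
  \, .
\end{equation*}
Since $c \geq 1$, these inequalities imply~\eqref{eq:main}.
\qed

\begin{thebibliography}{AGHCYN21}

\bibitem[AGHCYN21]{alonso2021}
David Alonso-Guti\'errez, Mar\'ia~A. Hern\'andez~Cifre, and Jes\'us Yepes~Nicol\'as.
\newblock Further inequalities for the (generalized) Wills functional.
\newblock {\em Communications in Contemporary Mathematics}, 23(3):2050011, 2021.

\bibitem[AMS04]{artstein2004}
Shiri Artstein, Vitali Milman, and Stanis{\l}aw~J. Szarek.
\newblock Duality of metric entropy.
\newblock {\em Annals of Mathematics}, 159(3):1313--1328, 2004.

\bibitem[BL00]{bobkov2000}
Sergey~G. Bobkov and Michel Ledoux.
\newblock From Brunn-Minkowski to Brascamp-Lieb and to logarithmic Sobolev inequalities.
\newblock {\em Geometric and Functional Analysis}, 10(5):1028--1052, 2000.

\bibitem[DGZ26]{dospolova2026}
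Mariia Dospolova, Mikhail Germanskov, and Dmitry Zaporozhets.
\newblock Regularity of Gaussian processes, metric entropy and the Wills functional.
\newblock {\em Preprint arXiv:2611.21460}, 2026.

\bibitem[Gar02]{gardner2002}
Richard~J. Gardner.
\newblock The Brunn-Minkowski inequality.
\newblock {\em Bulletin of the American Mathematical Society}, 39(3):355--405, 2002.

\bibitem[Had75]{hadwiger1975}
Hugo Hadwiger.
\newblock Das Wills'sche Funktional.
\newblock {\em Monatshefte f\"ur Mathematik}, 79(3):213--221, 1975.

\bibitem[HO97]{haussler1997}
David Haussler and Manfred Opper.
\newblock Mutual information, metric entropy and cumulative relative entropy risk.
\newblock {\em The Annals of Statistics}, 25(6):2451--2492, 1997.

\bibitem[KL93]{kuelbs1993}
James Kuelbs and Wenbo~V. Li.
\newblock Metric entropy and the small ball problem for Gaussian measures.
\newblock {\em Journal of Functional Analysis}, 116(1):133--157, 1993.

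\bibitem[KLL94]{kuelbs1994}
James Kuelbs, Wenbo~V. Li, and Werner Linde.
\newblock The Gaussian measure of shifted balls.
\newblock {\em Probability Theory and Related Fields}, 98(2):143--162, 1994.

\bibitem[Led96]{ledoux1996}
Michel Ledoux.
\newblock Isoperimetry and Gaussian analysis.
\newblock In {\em Lectures on Probability Theory and Statistics}, volume 1648 of {\em Lecture Notes in Mathematics}, pages 165--294. Springer, 1996.

\bibitem[LL99]{li1999}
Wenbo~V. Li and Werner Linde.
\newblock Approximation, metric entropy and small ball estimates for Gaussian measures.
\newblock {\em The Annals of Probability}, 27(3):1556--1578, 1999.

\bibitem[LS01]{lishao2001}
Wenbo~V. Li and Qi-Man Shao.
\newblock Gaussian processes: Inequalities, small ball probabilities and applications.
\newblock {\em Handbook of Statistics}, 19:533--597, 2001.

\bibitem[Mau91]{maurey1991}
Bernard Maurey.
\newblock Some deviation inequalities.
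\newblock {\em Geometric and Functional Analysis}, 1(2):188--197, 1991.

\bibitem[Mou25]{mourtada2025}
Jaouad Mourtada.
\newblock Universal coding, intrinsic volumes, and metric complexity.
\newblock {\em Journal of the European Mathematical Society}, 2025. arXiv:2303.07279.

\bibitem[Mou26]{mourtada2026}
Jaouad Mourtada.
\newblock Quantitative characterization of Gaussian small ball probabilities.
\newblock {\em Preprint arXiv:2611.17071}, 2026.

\bibitem[PZ26]{pathak2026}
Reese Pathak and Nikita Zhivotovskiy.
\newblock Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes.
\newblock {\em Preprint arXiv:2603.02714}, 2026.

\bibitem[TJ87]{tomczak1987}
Nicole Tomczak-Jaegermann.
\newblock Dualit\'e des nombres d'entropie pour des op\'erateurs \`a valeurs dans un espace de Hilbert.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 305(7):299--301, 1987.

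\bibitem[Vit96]{vitale1996}
Richard~A. Vitale.
\newblock The Wills functional and Gaussian processes.
\newblock {\em The Annals of Probability}, 24(4):2172--2178, 1996.

\bibitem[Wil73]{wills1973}
J\"org~M. Wills.
\newblock Zur Gitterpunktanzahl konvexer Mengen.
\newblock {\em Elemente der Mathematik}, 28:57--63, 1973.

\end{thebibliography}

\end{document}
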